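\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ricc}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\Lip}{\operatorname{Lip}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A Wiener-type criterion for the Poisson equation]
{A Wiener-type criterion for the Poisson equation on manifolds with weighted Poincar\'e inequality at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On every complete non-compact Riemannian manifold we determine exactly how fast a source must decay, relative to the weights of a Poincar\'e inequality at infinity, to guarantee that its Green potential converges. The necessary and sufficient condition is the convergence of a series of Wiener type. It involves no curvature bound and no completeness of the conformal metrics, covers both parabolic and non-parabolic manifolds, and contains the existence theorems of Catino, Monticelli and Punzo. The same condition applies to oscillating sources, for which only a bound in the sense of quadratic forms is assumed.
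\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a complete, connected, non-compact Riemannian manifold of dimension $n\geq2$. We study the Poisson equation
$$
\Delta u=f .
$$
By the work of Malgrange \cite{mal}, it has some solution for every smooth $f$, but with no control at infinity. The substantial question is when it is solved by the Green potential
\begin{equation}\label{pot}
u(x)=-\int_M G(x,y)f(y)\,dy .
\end{equation}
Throughout, $p\in M$ is fixed, $r=\operatorname{dist}(p,\cdot)$, and
$$
B_R=\{r<R\},\qquad \Omega_R=\{r>R\},\qquad \Omega=\Omega_1,\qquad A_R=\{2\leq r\leq R\}.
$$

Ni--Shi--Tam \cite{nst} treated manifolds with non-negative Ricci curvature. For manifolds with positive spectrum and Ricci curvature bounded below, Munteanu--Sesum \cite{ms} showed that $|f|\leq C(1+r)^{-\alpha}$ with $\alpha>1$ suffices, and Munteanu--Sung--Wang \cite{msw1} proved that the solution is then bounded. Catino--Monticelli--Punzo \cite{cmp1} extended the existence result to positive essential spectrum and unbounded curvature.

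Two later papers replace the spectral gap by a weighted Poincar\'e inequality
\begin{equation}\label{wpi}
\int_M\rho\,v^2\leq \E(v):=\int_M|\nabla v|^2 ,\qquad \rho\geq0,
\end{equation}
in the sense of Li--Wang \cite{lw}. Munteanu--Sung--Wang \cite{msw2} assume that \eqref{wpi} holds on $M$, that $\rho g$ is complete, that $\rho$ has controlled local oscillation and that $\ricc\geq-K\rho$. They find a bounded solution when $|f|\leq C\rho\,(1+r_\rho)^{-\alpha}$, where $\alpha>1$ and $r_\rho$ is the distance from $p$ in the metric $\rho g$. Catino--Monticelli--Punzo \cite{cmp2} assume a \emph{weighted Poincar\'e inequality at infinity}: for each large $m$, \eqref{wpi} holds with a weight $\rho_m$ for all $v\in C_c^\infty(\Omega_m)$. Their main result \cite[Theorem 1.1]{cmp2} solves the equation by a Green potential, provided that all the metrics $\rho_mg$ are complete and
\begin{equation}\label{old}
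\sum_m\big(\omega(m+1)-\omega(m)+1\big)\sup_{M\setminus B_m}\frac{|f|}{\rho_m}<\infty .
\end{equation}
The function $\omega$ is built from a lower Ricci bound. We normalize it by $\omega(2)=0$, and we only need to know that
\begin{equation}\label{omega}
\omega'(s)\geq\max\big\{\sqrt{\kappa(s)},\,1/s\big\},
\end{equation}
where $\kappa(s)\geq0$ and $\ricc\geq-(n-1)\kappa(s)$ on $\{3s/4<r<5s/4\}$.

In this paper we find, on each manifold, the best function that can take the place of $\omega(m)+m$ in \eqref{old}. If $M$ is non-parabolic, let $G$ be the minimal positive Green's function. If $M$ is parabolic, fix a Green's function $G$ given by the construction of Li--Tam \cite{lt}, with the additive constant chosen so that $G(p,\cdot)\leq-1$ on $\Omega$. In both cases
$$
H:=|G(p,\cdot)|
$$
is positive and harmonic on $\Omega$. For a compact set $K\subset\Omega$ put
$$
\cp(K)=\inf\{\E(v):v\in C_c^\infty(\Omega),\ v\geq1\text{ on }K\},
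$$
and for any other subset of $\Omega$ take the supremum over its compact subsets. We define
\begin{equation}\label{W}
W(R):=\int_0^\infty\cp\big(A_R\cap\{H\geq t\}\big)\,dt,\qquad R\geq2 .
\end{equation}
This function is finite and non-decreasing. In the non-parabolic case it is the integral form of the series in Wiener's test at infinity, for the set $A_R$.

\begin{theorem}\label{teo1}
Let $(M,g)$ satisfy a weighted Poincar\'e inequality at infinity with weights $\rho_m$, and let $f$ be locally H\"older continuous. Suppose that $|f|\leq a_m\rho_m$ on $M\setminus B_m$ for all large $m$, where the numbers $a_m\geq0$ satisfy
\begin{equation}\label{new}
\sum_m\big(W(m+1)-W(m)\big)\,a_m<\infty .
\end{equation}
Then \eqref{pot} converges absolutely for every $x$ and is a classical solution of $\Delta u=f$.
\end{theorem}

The condition cannot be weakened on any manifold, for any rate of decay.

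\begin{theorem}\label{teo2}
Let $(M,g)$ be any complete non-compact manifold, and let $(a_m)_{m\geq2}$ be a non-negative, non-increasing sequence for which \eqref{new} fails. Then there are smooth functions $\rho>0$ and $f\geq0$ on $M$ such that
\begin{itemize}
\item[(i)] \eqref{wpi} holds for all $v\in C_c^\infty(\Omega)$, and $\rho g$ is complete;
\item[(ii)] $f\leq a_m\rho$ on $M\setminus B_m$ for every $m\geq2$;
\item[(iii)] $\int_\Omega|G(p,y)|f(y)\,dy=\infty$.
\end{itemize}
If $M$ is non-parabolic, one can arrange that \eqref{wpi} holds for all $v\in C_c^\infty(M)$, and $\Delta u=f$ has no solution that is bounded above.
\end{theorem}

\begin{cor}\label{cor1}
Let $w(m)$, $m\geq2$, be positive and non-decreasing. On a given manifold, Theorem \ref{teo1} holds with $w$ in place of $W$ if and only if $W(m)\leq Cw(m)$ for some $C$. This is the case for $w(m)=1+\omega(m)$ on every manifold, and for $w(m)=\log(2+\vol(B_{m+1}))$ on every non-parabolic manifold.
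\end{cor}

Thus both the completeness assumption and the term $+1$ in \eqref{old} can be dropped. This was known for the particular weight $|\nabla G|^2/4G^2$ on a non-parabolic manifold \cite[Theorem 1.2]{cmp2}. The gain from using $W$ can be much larger. In Section \ref{sec-ex} we give a Cartan--Hadamard surface of bounded curvature on which $\omega(R)$, $\log\vol(B_R)$ and $\log\cp(A_R)$ all grow at least linearly, whereas $W(R)\asymp\log R$.

The pointwise bound on $f$ can be dropped as well. We call $\eta_i\in C_c^\infty(M)$ an \emph{admissible sequence of cut-offs} if $0\leq\eta_i\leq1$, if $\eta_i=1$ on any given compact set for large $i$, and if
$$
\int_M|\nabla\eta_i|^2v^2\leq C\,\E(v)\qquad\text{for all }v\in C_c^\infty(\Omega),
$$
with $C$ independent of $i$. On $\RR^n$, $n\geq3$, the usual dilated cut-offs are admissible. Admissible sequences exist on every $M$ (Lemma \ref{complete}).

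\begin{theorem}\label{teo3}
Let $f$ be locally H\"older continuous, and suppose that for all large $m$
\begin{equation}\label{form}
\Big|\int_Mf\,v^2\Big|\leq a_m\,\E(v)\qquad\text{for all }v\in C_c^\infty(\Omega_m),
\end{equation}
where $a_m$ satisfies \eqref{new}. Then, for every admissible sequence of cut-offs, the limit
$$
u(x)=-\lim_{i\to\infty}\int_MG(x,y)f(y)\eta_i(y)\,dy
$$
exists locally uniformly. It does not depend on the sequence, and it is a classical solution of $\Delta u=f$. If $M$ is non-parabolic, then along every exhaustion by smooth bounded domains $D$ the solutions of $\Delta u_D=f$ in $D$, $u_D=0$ on $\partial D$, converge locally uniformly to $u$.
\end{theorem}

Theorems \ref{teo1} and \ref{teo2} concern all sources with a prescribed rate of decay. If $|f|/\rho$ is not replaced by a radial majorant, one also obtains a characterization for a single source.

\begin{theorem}\label{teo4}
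For every locally H\"older continuous $f$,
$$
\int_\Omega H|f|\ \leq\ \inf_\rho\int_0^\infty\cp\big(\{y\in\Omega:H|f|>t\rho\}\big)\,dt\ \leq\ 12\int_\Omega H|f| ,
$$
where $\rho$ ranges over the positive continuous functions on $\Omega$ that satisfy \eqref{wpi} for all $v\in C_c^\infty(\Omega)$. In particular, \eqref{pot} converges absolutely if and only if the middle integral is finite for some such weight.
\end{theorem}

\begin{rem}
The argument of \cite{cmp2} for parabolic manifolds uses the integrability of $\rho\,G^2(p,\cdot)$ at infinity. This can fail: on $\RR^2$, with $\rho=(2r\log r)^{-2}$, one has $\rho\,G^2\asymp r^{-2}$. Our proofs do not use it. We also point out that we make no claim about boundedness or decay of $u$, which are obtained in \cite{msw1,msw2} under additional hypotheses.
\end{rem}

Several of our tools have earlier sources. Localizing on level sets of $G$ goes back to \cite{lw,ms}. The capacitary inequality of Section \ref{sec-prel} is due to Maz'ya \cite{maz}. The duality between Poincar\'e weights and integrals of capacities is known in $\RR^n$; see Kalton--Verbitsky \cite{kv} and Ooi--Phuc \cite{op}. Form bounds for sign-changing functions on $\RR^n$ were characterized by Maz'ya--Verbitsky \cite{mv}, and related integrability properties of Poincar\'e weights are proved by Kova\v r\'{\i}k--Pinchover \cite{kp}. Theorem \ref{teo4} is a concrete instance of Lozanovskii's factorization \cite{loz}. The main steps of this paper are Proposition \ref{squares}, which writes $H$ as a sum of squares with controlled supports and energies, and the matching lower bound in Proposition \ref{lower}.

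Section \ref{sec-prel} contains preliminary facts. Section \ref{sec-grad} gives integral gradient estimates for harmonic functions, and Section \ref{sec-est} the estimates for the Green's function. Theorems \ref{teo1} and \ref{teo3} are proved in Section \ref{sec-proofs}, and the converse results in Section \ref{sec-opt}. Section \ref{sec-ex} is devoted to examples.

\section{Preliminaries}\label{sec-prel}

We write $G_D$ for the Dirichlet Green's function of $-\Delta$ on a smooth bounded domain $D$, extended by zero. By \cite{lt}, every exhaustion by such domains has a subsequence $D_i$ for which, with suitable constants $c_i$,
$$
G_{D_i}(x,\cdot)-c_i\longrightarrow G(x,\cdot)\qquad\text{locally uniformly on }M\setminus\{x\}
$$
for every $x$. The limit is a symmetric Green's function, smooth off the diagonal. If $M$ is non-parabolic one takes $c_i=0$. The maximum principle for $G_{D_i}$ gives
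\begin{equation}\label{max}
G(x,y)\leq\max_{\{r=R\}}G(x,\cdot)\qquad\text{if }r(x)<R\leq r(y).
\end{equation}
In particular the normalization made in the Introduction is possible.

\begin{lemma}\label{harnack}
For each $L\geq1$ there is $C_L$ such that $|G(x,y)|\leq C_LH(y)$ for $x\in\overline B_L$ and $y\in\Omega_{L+2}$.
\end{lemma}

\begin{proof}
If $M$ is non-parabolic, this is Harnack's inequality for $G(\cdot,y)$ on $B_{L+1}$. If $M$ is parabolic, \eqref{max} provides $\Lambda>0$, independent of $y\in\Omega_{L+2}$, such that $\Lambda-G(\cdot,y)$ is positive and harmonic on $B_{L+1}$. Hence $0<\Lambda-G(x,y)\leq C(\Lambda+H(y))$, and we conclude since $H\geq1$.
\end{proof}

Let $\D$ be the completion of $C_c^\infty(\Omega)$ in the norm $\E^{1/2}$. Since these functions vanish on $B_1$ and $M$ is connected, the local Poincar\'e inequality gives
\begin{equation}\label{local}
\int_{B_R}v^2\leq C_R\,\E(v),\qquad v\in\D .
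\end{equation}
So $\D$ is a Hilbert space contained in $W^{1,2}_{\rm loc}(M)$, and its bounded sequences have subsequences that converge weakly and almost everywhere. It contains the space $\Lip_c(\Omega)$ of compactly supported Lipschitz functions, and it is stable under composition with Lipschitz maps vanishing at the origin.

By a \emph{weight} we now mean a function $\rho\geq0$ satisfying \eqref{wpi} on $C_c^\infty(\Omega)$, hence on $\D$. Every weight satisfies
\begin{equation}\label{rhocap}
\int_E\rho\leq\cp(E)\quad\text{for measurable }E\subset\Omega,
\qquad\text{and so}\qquad \int_{A_R}\rho H\leq W(R).
\end{equation}
If $h>0$ is of class $C^2$ on an open set and $v$ is Lipschitz with compact support in that set, integration by parts gives
\begin{equation}\label{gs}
\E(v)=\int\frac{-\Delta h}{h}\,v^2+\int h^2\,|\nabla(v/h)|^2 .
\end{equation}
Applying this to $h$ and to $\sqrt h$, we see that if $h$ is positive and superharmonic on $\Omega$, then
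\begin{equation}\label{hardy}
-\Delta h/h\quad\text{and}\quad\tfrac14|\nabla\log h|^2\quad\text{are weights.}
\end{equation}

We use the following standard facts. Capacity is subadditive on compact sets. In its definition one may take $v\in\Lip_c(\Omega)$ with $0\leq v\leq1$ and $v=1$ near $K$. Each $v\in\D$ has a quasi-continuous representative, for which all points outside a set of zero capacity are Lebesgue points \cite[Chapter 6]{ah}. If this representative is at least $1$ on $K$ outside a set of zero capacity, then $\cp(K)\leq\E(v)$ \cite[Section 2.1]{fot}.

\begin{lemma}\label{mazya}
Let $v\in\D$, and let $E_s\subset\Omega$, $s>0$, be a non-increasing family of sets. Suppose that $\{v^2\geq s\}$ has positive lower volume density at every point of $E_s$. Then
$$
\int_0^\infty\cp(E_s)\,ds\leq12\,\E(v).
$$
\end{lemma}

\begin{proof}
Let $4^l\leq s<4^{l+1}$, $l\in\ZZ$. The function $v_l=\min\{1,(2^{1-l}|v|-1)_+\}$ equals $1$ on $\{v^2\geq s\}$, hence at each of its Lebesgue points in $E_s$. Therefore
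$$
\cp(E_s)\leq\E(v_l)=4^{1-l}\int_{\{2^{l-1}<|v|<2^l\}}|\nabla v|^2 .
$$
Multiply by $3\cdot4^l$ and sum over $l$.
\end{proof}

\section{Integral gradient estimates for harmonic functions}\label{sec-grad}

For a locally Lipschitz function $b$ on $\Omega$ set
$$
\|b\|_*=\sup_\Omega|b|+\sup\Big\{\Big(\int|\nabla b|^2v^2\Big)^{1/2}:v\in\Lip_c(\Omega),\ \E(v)\leq1\Big\}.
$$
The product rule gives
\begin{equation}\label{mult}
\E(bv)\leq\|b\|_*^2\,\E(v),\qquad\|b_1b_2\|_*\leq\|b_1\|_*\|b_2\|_* .
\end{equation}
For $R\geq1$ let $\tau_R=\min\{1,(2(r-R)-1)_+\}$. This function vanishes for $r\leq R+\frac12$ and equals $1$ for $r\geq R+1$. By \eqref{local}, $\|\tau_R\|_*<\infty$.

\begin{lemma}\label{ratio}
Let $h$ be locally Lipschitz on $\Omega_R$, and either harmonic, or non-negative and subharmonic. If $|h|\leq\Lambda H$, then $\|\tau_Rh/H\|_*\leq C_R\Lambda$, with $C_R$ independent of $h$.
\end{lemma}

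\begin{proof}
Put $q=h/H$, take $v\in\Lip_c(\Omega_R)$ and write $v=Hz$. Since $H$ is harmonic,
$$
\int H^2\langle\nabla q,\nabla(qz^2)\rangle
=\int\langle\nabla h,\nabla(hz^2)\rangle-\int\langle\nabla H,\nabla(hqz^2)\rangle\leq0 .
$$
The Cauchy--Schwarz inequality and \eqref{gs} now give
$$
\int|\nabla q|^2v^2=\int H^2z^2|\nabla q|^2\leq4\Lambda^2\int H^2|\nabla z|^2=4\Lambda^2\E(v).
$$
For $v\in\Lip_c(\Omega)$ we have $|\nabla(\tau_Rq)|\,|v|\leq\Lambda|\nabla\tau_R|\,|v|+|\nabla q|\,|\tau_Rv|$. We apply the last estimate to $\tau_Rv$ and use $\|\tau_R\|_*<\infty$.
\end{proof}

The next construction is a superharmonic variant of the Evans potential \cite{nak} and of Ancona's harmonic function \cite{anc}; compare also \cite{dfp}.

\begin{lemma}\label{complete}
There is a smooth positive function $\rho_*$ on $M$ which is a weight and for which $\rho_*g$ is complete. Moreover, admissible sequences of cut-offs exist.
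\end{lemma}

\begin{proof}
Let $D_0\Subset B_1$ be a small smooth ball around $p$. Let $h_i$ be harmonic on $D_i\setminus\overline D_0$, equal to $1$ on $\partial D_0$, and equal to $0$ on $M\setminus D_i$. Then $h_i$ increases to a positive harmonic function $h$ on $M\setminus\overline D_0$. After passing to a subsequence, $\sum_i(h-h_i)$ converges locally uniformly.

Choose a smooth concave $\Phi:[0,1]\to[0,1]$ with $\Phi(s)=3s$ near $0$ and $\Phi=1$ on $[\frac12,1]$, and put $q_i=h\,\Phi(1-h_i/h)$. Near $M\setminus D_i$ we have $q_i=h$, while in $D_i\setminus\overline D_0$
$$
\Delta q_i=h\,\Phi''(1-h_i/h)\,|\nabla(h_i/h)|^2\leq0 .
$$
On a given compact set, $q_i$ is the harmonic function $3(h-h_i)$ for all large $i$. Hence $Q=h+\sum_iq_i$ is smooth, positive and superharmonic. The function $\psi=\log(Q/h)$ is at least $\log(1+i)$ outside $D_i$, so it tends to infinity. By \eqref{hardy}, $|\nabla\psi|^2/16$ is a weight. We modify $\psi$ inside $B_1$ so that it is smooth on $M$.

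By \eqref{local} and a partition of unity, some smooth positive function $\sigma$ on $M$ is a weight. Put $\rho_*=|\nabla\psi|^2/32+\sigma/2$. The proper function $\psi$ is Lipschitz for $\rho_*g$, so this metric is complete. Finally take $\eta_i=\beta(\psi-i)$, where $\beta:\RR\to[0,1]$ is smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$.
\end{proof}

\section{Green's function estimates}\label{sec-est}

\subsection{The size of $W$}

\begin{proposition}\label{size}
We have $W(R)\to\infty$ as $R\to\infty$. With constants independent of $R\geq2$,
\begin{equation}\label{size1}
\frac14\int_{A_R}\frac{|\nabla H|^2}{H}\leq W(R)\leq C\Big(1+\log\frac{\max_{A_R}H}{\min_{A_R}H}\Big)\leq C'\big(1+\omega(R)\big).
\end{equation}
If $M$ is non-parabolic, then also
\begin{equation}\label{size2}
W(R)\leq C\log\big(2+\cp(A_R)\big)\leq C'\log\big(2+\vol(B_{R+1})\big).
\end{equation}
\end{proposition}

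\begin{proof}
The first inequality in \eqref{size1} follows from \eqref{rhocap} and \eqref{hardy}. Let $\eta_i$ be admissible, $R>2$, and $i$ so large that $\eta_i=1$ on $B_R$. Since $\int\langle\nabla G(p,\cdot),\nabla\eta_i\rangle=\eta_i(p)=1$,
$$
1\leq\Big(\int_{\{r\geq R\}}\frac{|\nabla H|^2}{H}\Big)\Big(\int_{\{r\geq2\}}H|\nabla\eta_i|^2\Big).
$$
If $W$ were bounded, the first factor would tend to $0$ as $R\to\infty$, and the second would be bounded by \eqref{rhocap}. Hence $W\to\infty$.

We claim that the set $K=A_R\cap\{H\geq t\}$ satisfies
\begin{equation}\label{capt}
\cp(K)\leq C/t ,
\end{equation}
with $C$ independent of $R$ and $t$. Let $T=\max_{\{1\leq r\leq2\}}H$. By Green's formula, the Dirichlet integral of $G_{D_i}(p,\cdot)$ over $\{\alpha<G_{D_i}(p,\cdot)<\beta\}$ is at most $\beta-\alpha$. Passing to the limit, the same is true of $G(p,\cdot)$.

If $M$ is non-parabolic, $K$ is empty for $t>T$ by \eqref{max}. For $t\leq T$ and large $i$, the function $\tau_1\min\{1,2G_{D_i}(p,\cdot)/t\}$ equals $1$ on $K$. Its energy is at most $4/t+2\E(\tau_1)\leq C/t$.

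If $M$ is parabolic, there are cut-offs of arbitrarily small energy that equal $1$ on any given compact set. So $\cp(K)\leq\E(v)$ for every bounded locally Lipschitz $v$ that vanishes on $B_{3/2}$ and equals $1$ on $K$. For $t\leq2T$ take $v=\tau_1$. For $t>2T$ take $v=\min\{1,(2H/t-1)_+\}$ on $\Omega$, extended by zero; its energy is at most $2/t$. This proves \eqref{capt}.

For $t\leq\min_{A_R}H$, \eqref{capt} gives $\cp(K)=\cp(A_R)\leq C/\min_{A_R}H$. Integrating in $t$, we obtain the second inequality in \eqref{size1}. If $r(y)=s\geq2$, the Cheng--Yau estimate \cite{cy} on the ball of radius $s/4$ about $y$ gives
$$
|\nabla\log H|(y)\leq C_n\big(\sqrt{\kappa(s)}+1/s\big).
$$
Integration along minimizing geodesics from $p$, together with \eqref{omega}, proves the third inequality.

In the non-parabolic case $W(R)\leq\int_0^T\min\{\cp(A_R),C/t\}\,dt$. The test function $\tau_1\min\{1,(R+1-r)_+\}$ shows that $\cp(A_R)\leq4\vol(B_{R+1})$, and \eqref{size2} follows.
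\end{proof}

\subsection{Decomposition along level sets}

For $k\in\ZZ$ let
$$
S_k=\{y\in\Omega:|\log H-k|\leq\tfrac12\},\qquad T_k=\{y\in\Omega:|\log H-k|\leq1\}.
$$
The set $\{H\geq t\}$ is covered by those $S_k$ with $e^{k+1/2}\geq t$, and it contains $T_k$ when $e^{k-2}\leq t\leq e^{k-1}$. Therefore
\begin{equation}\label{series}
W(R)\leq\sum_ke^{k+1/2}\cp(A_R\cap S_k),\qquad\sum_ke^k\cp(A_R\cap T_k)\leq C\,W(R).
\end{equation}

\begin{proposition}\label{squares}
Let $2\leq m_0<m_1<\cdots$ be integers. There are functions $\phi_{j,k}\in\Lip_c(\Omega_{m_{j-1}})$, $j\geq1$, $k\in\ZZ$, with locally finite supports, such that
$$
\sum_{j,k}\phi_{j,k}^2=H\quad\text{on }\Omega_{m_0+1},\qquad
\sum_k\E(\phi_{j,k})\leq C\sum_{i=1}^j\big(W(m_i)+1\big),
$$
with $C$ independent of $j$.
\end{proposition}

\begin{proof}
Let $\xi_k=\sqrt H\cos\big(\frac\pi2(\log H-k)\big)$ on $T_k$, and $\xi_k=0$ elsewhere. Then $\sum_k\xi_k^2=H$ on $\Omega$. Moreover $|\xi_k|\leq Ce^{k/2}$ and $|\nabla\xi_k|\leq Ce^{k/2}|\nabla\log H|$, so by \eqref{hardy}
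\begin{equation}\label{xi}
\|\xi_k\|_*^2\leq Ce^k .
\end{equation}
Put $K_{j,k}=A_{m_j}\cap T_k$. Choose $v_{j,k}\in\Lip_c(\Omega)$ with $0\leq v_{j,k}\leq1$, $v_{j,k}=1$ near $K_{j,k}$, and $\E(v_{j,k})\leq\cp(K_{j,k})+e^{-k}2^{-|k|}$. By \eqref{series},
\begin{equation}\label{vjk}
\sum_ke^k\E(v_{j,k})\leq C\big(W(m_j)+1\big).
\end{equation}
Define
$$
\sigma_{j,k}=\sin\big(\tfrac\pi2v_{j,k}\big)\prod_{1\leq i<j}\cos\big(\tfrac\pi2v_{i,k}\big),\qquad
\phi_{j,k}=\tau_{m_0}\,\xi_k\,\sigma_{j,k}.
$$

The support of $\phi_{j,k}$ is a compact subset of $T_k\cap\Omega_{m_0}$. For $j\geq2$ it misses $K_{j-1,k}$, near which one of the cosines vanishes. Hence it lies in $\Omega_{m_{j-1}}$. Each $A_R$ meets only finitely many $T_k$, so the supports are locally finite.

By telescoping,
$$
\sum_{j\leq J}\sigma_{j,k}^2=1-\prod_{j\leq J}\cos^2\big(\tfrac\pi2v_{j,k}\big),
$$
and this equals $1$ on $K_{J,k}$. Thus $\sum_j\sigma_{j,k}^2=1$ on $T_k\cap\{r\geq2\}$, and $\sum_{j,k}\phi_{j,k}^2=\tau_{m_0}^2H$.

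Finally, let $P(\theta_1,\dots,\theta_j)=\prod_ig_i(\theta_i)$, where each $g_i$ is a sine or a cosine. Then
$$
|\nabla P|^2=\sum_i(1-g_i^2)\prod_{l\neq i}g_l^2\leq\prod_i\big((1-g_i^2)+g_i^2\big)=1 .
$$
By the chain rule, $\E(\sigma_{j,k})\leq\frac{\pi^2}{4}\sum_{i\leq j}\E(v_{i,k})$. The energy bound follows from \eqref{mult}, \eqref{xi} and \eqref{vjk}.
\end{proof}

\subsection{Integral estimate at infinity}

\begin{proposition}\label{tail}
Let $f$ be continuous and satisfy \eqref{form} and \eqref{new}. Then there are numbers $\varepsilon(R)$, tending to $0$ as $R\to\infty$, such that for all large $R$
$$
\Big|\int_Mf\,H\,b\Big|\leq\varepsilon(R)\,\|b\|_*\qquad\text{for every }b\in\Lip_c(\Omega_R).
$$
\end{proposition}

\begin{proof}
Let \eqref{form} hold for $m\geq m_0\geq2$. Adding $2^{-m}/(1+W(m+1))$, we may assume $a_m>0$. Since the sets $\Omega_m$ decrease, we may replace $a_m$ by $\min_{m_0\leq l\leq m}a_l$ and assume that it is non-increasing. Then $a_m\to0$, because $W\to\infty$.

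For $j\geq1$ put $\alpha_j=a_{m_{j-1}}$, and let $m_j$ be the first integer with $a_{m_j}\leq\alpha_j/2$. Then
$$
\sum_{i\geq j}\alpha_i\leq2\alpha_j\leq4a_m\qquad\text{for }m_{j-1}\leq m<m_j .
$$
Writing $W(m_j)$ as $W(m_0)$ plus a sum of increments, we get
$$
\sum_j\alpha_jW(m_j)\leq2\alpha_1W(m_0)+4\sum_{m\geq m_0}\big(W(m+1)-W(m)\big)a_m<\infty .
$$
Hence the functions of Proposition \ref{squares} satisfy
\begin{equation}\label{sum}
\sum_{j,k}\alpha_j\E(\phi_{j,k})\leq2C\sum_i\alpha_i\big(W(m_i)+1\big)<\infty .
\end{equation}
Let $\varepsilon(R)$ be the sum of those terms on the left for which the support of $\phi_{j,k}$ meets $\Omega_R$. Each support is compact, so $\varepsilon(R)\to0$.

By approximation and polarization, \eqref{form} gives
$$
\Big|\int fv_1v_2\Big|\leq a_m\,\E(v_1)^{1/2}\E(v_2)^{1/2},\qquad v_1,v_2\in\Lip_c(\Omega_m).
$$
For $R\geq m_0+1$ and $b\in\Lip_c(\Omega_R)$, we have $Hb=\sum(b\phi_{j,k})\phi_{j,k}$, and the sum is finite. Apply the last inequality to each term with $m=m_{j-1}$, and use \eqref{mult}.
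\end{proof}

\section{Proofs of Theorems \ref{teo1} and \ref{teo3}}\label{sec-proofs}

\begin{proof}[Proof of Theorem \ref{teo3}]
Put $u_i(x)=-\int_MG(x,y)f(y)\eta_i(y)\,dy$. This is a classical solution of $\Delta u_i=f\eta_i$. Fix $L\geq1$. By Lemmas \ref{harnack} and \ref{ratio}, the functions
$$
q_x=\tau_{L+2}\,G(x,\cdot)/H,\qquad x\in\overline B_L,
$$
satisfy $\|q_x\|_*\leq C$ uniformly in $x$. Admissibility gives $\|\eta_i\|_*\leq C$. Let $R\geq L+3$ be large, and let $i,l$ be so large that $\eta_i=\eta_l=1$ on $B_{R+1}$. By Proposition \ref{tail} and \eqref{mult},
$$
|u_i(x)-u_l(x)|=\Big|\int fH\,q_x(\eta_i-\eta_l)\Big|\leq C\varepsilon(R),\qquad x\in\overline B_L .
$$
So $u_i$ converges locally uniformly to a function $u$. On $B_L$ the differences $u_l-u_i$ are harmonic for large $i$ and $l$, hence so is $u-u_i$. Thus $u\in C^2(M)$ and $\Delta u=f$. Interlacing two admissible sequences gives an admissible sequence, so $u$ does not depend on the choice.

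Now let $M$ be non-parabolic and $D\supset\overline B_{L+3}$. For $x\in\overline B_L$, the function $G_D(x,\cdot)$ is non-negative, locally Lipschitz and subharmonic on $\Omega_{L+2}$, and it is at most $G(x,\cdot)$. By Lemma \ref{ratio}, $q_{x,D}=\tau_{L+2}G_D(x,\cdot)/H$ satisfies $\|q_{x,D}\|_*\leq C$, uniformly in $x$ and $D$. With $R$ and $i$ as above,
$$
\Big|u_D(x)+\int G_D(x,\cdot)f\eta_i\Big|=\Big|\int fH\,q_{x,D}(1-\eta_i)\Big|\leq C\varepsilon(R).
$$
For fixed $i$, Dini's theorem applied to the potentials of $f_\pm\eta_i$ shows that $-\int G_D(x,\cdot)f\eta_i\to u_i(x)$ uniformly on $\overline B_L$ as $D$ exhausts $M$. Hence $\limsup_D\sup_{B_L}|u_D-u|\leq C\varepsilon(R)$, and we let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo1}]
Both $f$ and $|f|$ satisfy \eqref{form}. Fix a large $R$ and apply Proposition \ref{tail} to $|f|$ with $b=\tau_R\eta_i$. By Fatou's lemma, $\int_{\Omega_{R+1}}H|f|<\infty$. By Lemma \ref{harnack} and the local integrability of $G(x,\cdot)$, the integral \eqref{pot} converges absolutely for every $x$. By dominated convergence it equals the solution given by Theorem \ref{teo3}.
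\end{proof}

\section{Optimality on every manifold}\label{sec-opt}

We shall use summation by parts in the form
\begin{multline}\label{abel}
a_{m_0}W(m_0)+\sum_{m=m_0}^N\big(W(m+1)-W(m)\big)a_m\\
=\sum_{m=m_0}^{N-1}(a_m-a_{m+1})W(m+1)+a_NW(N+1).
\end{multline}

\subsection{A lower bound for the energy}

Let $(a_m)_{m\geq2}$ be non-negative and non-increasing, and let $\Sigma_N$ be the quantity \eqref{abel} with $m_0=2$. Define $\zeta=0$ on $\{r\leq\frac32\}$, $\zeta=a_2$ on $\{\frac32<r\leq2\}$, and $\zeta=a_m$ on $\{m<r\leq m+1\}$ for $m\geq2$.

\begin{proposition}\label{lower}
There is an absolute constant $C_0$ such that, if $v\in\D$ and $v^2\geq\zeta H$ almost everywhere on $\Omega\cap B_{N+1}$, then $\Sigma_N\leq C_0\,\E(v)$.
\end{proposition}

\begin{proof}
For $0<s<a_2$ let $R(s)=1+\max\{m\leq N:a_m>s\}$. By \eqref{abel},
$$
\Sigma_N=\int_0^{a_2}W(R(s))\,ds .
$$
Let $\chi_k=\min\{1,(2-|\log H-k|)_+\}$. Then $\sum_k\chi_k^2\leq4$ and $\sum_k|\nabla\chi_k|^2\leq2|\nabla\log H|^2$ almost everywhere. By \eqref{hardy}, $\chi_kv\in\D$ and
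$$
\sum_k\E(\chi_kv)\leq24\,\E(v).
$$
We have $e^{1-k}(\chi_kv)^2\geq s$ almost everywhere on the open set
$$
U=\{\tfrac32<r<R(s)\}\cap\{|\log H-k|<1\}.
$$
This set has positive lower density at every $y\in A_{R(s)}\cap S_k$. Indeed, for small $\delta$ it contains the ball of radius $\delta$ whose centre lies at distance $\delta$ from $y$ on a minimizing geodesic to $p$. Lemma \ref{mazya} therefore gives
$$
e^{k-1}\int_0^{a_2}\cp(A_{R(s)}\cap S_k)\,ds\leq12\,\E(\chi_kv).
$$
Sum over $k$ and use the first inequality in \eqref{series}.
\end{proof}

\begin{lemma}\label{dual}
Let $F\geq0$ be bounded, measurable, and zero outside a compact set $K\subset\Omega$, and let $\lambda>0$. Suppose that no $v\in\D$ with $\E(v)\leq\lambda$ satisfies $v^2\geq F$ almost everywhere. Then there is a weight $\sigma\in C_c^\infty(\Omega)$ with $\int\sigma F\geq\lambda/2$.
\end{lemma}

\begin{proof}
Consider
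$$
\mathcal C=\{z\in L^1(K):z\leq v^2\text{ a.e. on $K$ for some }v\in\D\text{ with }\E(v)\leq\lambda\}.
$$
This set is convex, because $v=(tv_1^2+(1-t)v_2^2)^{1/2}$ satisfies $|\nabla v|^2\leq t|\nabla v_1|^2+(1-t)|\nabla v_2|^2$. It is closed, because bounded sequences in $\D$ have subsequences converging weakly and almost everywhere. Since $F\notin\mathcal C$, the Hahn--Banach theorem gives $\mu\in L^\infty(K)$ with
$$
\sup_{z\in\mathcal C}\int\mu z<\int\mu F .
$$
The set $\mathcal C$ contains every non-positive function in $L^1(K)$ and some positive constant. Hence $\mu\geq0$ and the supremum is positive, and we normalize it to be $\lambda$. Then $\mu$, extended by zero, is a weight, and $\int\mu F>\lambda$.

Approximate $\mu$ in $L^n$ by smooth functions $\mu_i\geq0$ supported in a fixed compact subset of $\Omega$. By H\"older's inequality, the local embedding $W^{1,2}\subset L^{2n/(n-1)}$ and \eqref{local},
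$$
\int|\mu_i-\mu|\,v^2\leq C\|\mu_i-\mu\|_{L^n}\E(v).
$$
So $\sigma=\mu_i/2$ has the required properties for large $i$.
\end{proof}

\subsection{Proofs of the converse results}

\begin{proof}[Proof of Theorem \ref{teo2}]
By assumption $\Sigma_N\to\infty$. By Proposition \ref{lower}, Lemma \ref{dual} applies to $F=\zeta H\,\mathbf 1_{B_{N+1}}$ and $\lambda=\Sigma_N/(2C_0)$. We obtain weights $\sigma_N\in C_c^\infty(\Omega)$ with $\int\sigma_N\zeta H\to\infty$.

For fixed $i$, the part of this integral over $B_{i+1}$ is bounded in $N$, by \eqref{rhocap} for $E=\{\frac32\leq r\leq i+1\}$. Multiplying a suitable $\sigma_N$ by a smooth cut-off, we get a weight $\tilde\sigma_i\in C_c^\infty(\Omega_i)$ with $\int\tilde\sigma_i\zeta H\geq2^i$. With $\rho_*$ from Lemma \ref{complete}, put
$$
\rho=\tfrac12\rho_*+\sum_{i\geq1}2^{-i-1}\tilde\sigma_i .
$$
The sum is locally finite. Thus $\rho$ is smooth and positive, it satisfies (i), and $\int\rho\,\zeta H=\infty$.

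Distance spheres have measure zero. So we can choose $\beta_m\in C_c^\infty(\{m<r<m+1\})$ with $0\leq\beta_m\leq1$ and
$$
\int\beta_m\rho H\geq\frac12\int_{\{m<r\leq m+1\}}\rho H .
$$
Then $f=\rho\sum_{m\geq2}a_m\beta_m$ is smooth and satisfies (ii) and (iii).

Suppose that $M$ is non-parabolic. Apply \eqref{gs} on $M$, with $h$ the positive Green potential of a non-negative test function that is positive on $\overline B_2$. This gives $\int_{B_2}v^2\leq C\E(v)$ for all $v\in C_c^\infty(M)$. Hence
$$
\int_M\rho v^2\leq\int_{B_2}\rho v^2+\E(\tau_1v)\leq C'\E(v),
$$
and it suffices to divide $\rho$ and $f$ by $C'$. Finally, if $\Delta u=f$ and $u\leq\Lambda$, the maximum principle gives $\int G_D(p,\cdot)f\leq\Lambda-u(p)$ for every $D$. This contradicts (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Suppose that $W\leq Cw$. For $l\leq m$ the weight $\rho_l$ may be used in place of $\rho_m$, so we may assume that $a_m$ is non-increasing. Formula \eqref{abel}, for $W$ and for $w$, then shows that $\sum(w(m+1)-w(m))a_m<\infty$ implies \eqref{new}.

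If $W/w$ is unbounded, choose integers $N_i\geq3$ with $W(N_i)\geq2^iw(N_i)$, and put
$$
a_m=\sum_{i:\,N_i>m}\frac{2^{-i}}{w(N_i)} .
$$
Then $\sum(w(m+1)-w(m))a_m\leq\sum_i2^{-i}$, while \eqref{new} fails. Theorem \ref{teo2} provides a counterexample. The last assertion follows from Proposition \ref{size}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo4}]
The first inequality follows from \eqref{rhocap}, since
$$
\int_\Omega H|f|=\int_0^\infty\Big(\int_{\{H|f|>t\rho\}}\rho\Big)dt .
$$
For the second, assume $\int_\Omega H|f|<\infty$. Let $F$ be the sum of $H|f|$ and a smooth positive function of arbitrarily small integral. We solve $-\Delta v=F/v$ in $\Omega$ by the approximation scheme of Boccardo--Orsina \cite{bo}.

Let $F_i=\beta_iF$, where the functions $\beta_i\in C_c^\infty(\Omega)$ take values in $[0,1]$, increase with $i$, and eventually equal $1$ on each compact subset of $\Omega$. Let $\Phi_i(s)=\int_0^s(t_++1/i)^{-1}dt$. The functional $\frac12\E(v)-\int F_i\Phi_i(v)$ is convex, continuous and coercive on $\D$. Its minimizer $v_i$ satisfies
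$$
\int\langle\nabla v_i,\nabla z\rangle=\int\frac{F_i\,z}{(v_i)_++1/i}\qquad\text{for all }z\in\D .
$$
The choice $z=(v_i)_-$ gives $v_i\geq0$, and $z=v_i$ gives $\E(v_i)\leq\int F$. Testing the difference of two consecutive equations with $(v_i-v_{i+1})_+$ gives $v_i\leq v_{i+1}$. By elliptic regularity $v_i\in C^2(\Omega)$, and $v_i>0$ wherever $F_i>0$.

Hence $v_i$ increases to some $v\in\D$ with $\E(v)\leq\int F$, and on each compact subset of $\Omega$ the $v_i$ are eventually bounded below by a positive constant. By dominated convergence $-\Delta v=F/v$, and so $v\in C^2(\Omega)$. By \eqref{hardy}, $\rho=F/v^2$ is a positive continuous weight. Since $H|f|/\rho\leq v^2$, Lemma \ref{mazya} bounds the middle integral by $12\int F$. The last assertion follows from Lemma \ref{harnack}.
\end{proof}

\section{Model and Cartan--Hadamard manifolds}\label{sec-ex}

\subsection{Rotationally symmetric manifolds}

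Let $g=dr^2+\varphi(r)^2d\theta^2$, and construct $G$ from an exhaustion by balls centred at $p$. Then $H$ is radial and monotone, and $|H'(r)|$ is the reciprocal of the area of $\partial B_r$. Hence $\int_{A_R}|\nabla H|^2/H=|\log(H(R)/H(2))|$, and \eqref{size1} gives
$$
W(R)\asymp|\log H(R)|\qquad\text{as }R\to\infty .
$$
Thus $W(R)$ is comparable to $\log\log R$ on $\RR^2$, to $\log R$ on $\RR^n$ for $n\geq3$, and to $R$ on $\HH^n$. It is comparable to $R^{1+\gamma/2}$ if $\varphi=\exp(r^{1+\gamma/2})$ at infinity, with $\gamma>-2$.

\subsection{Oscillating sources}

Suppose that $f=f_0+\operatorname{div}X$, with $|f_0|\leq a_m\rho_m$ and $|X|\leq a_m\sqrt{\rho_m}$ on $\Omega_m$. Integration by parts and the Cauchy--Schwarz inequality give \eqref{form} with constant $3a_m$.

For example, on $\RR^n$ with $n\geq3$, let $f=(1+|x|^2)^{-\alpha/2}\sin x_1$ with $\alpha>1$. Take $X=-(1+|x|^2)^{-\alpha/2}\cos x_1\,e_1$ and the Hardy weight $(n-2)^2/(4r^2)$. Then one can choose $a_m=Cm^{1-\alpha}$, which satisfies \eqref{new} by \eqref{abel}. So Theorem \ref{teo3} applies for all $\alpha>1$, although \eqref{pot} converges absolutely only for $\alpha>2$.

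\subsection{A Cartan--Hadamard surface}

We finally show that none of the upper bounds in Proposition \ref{size} captures $W$ in general. In this subsection $x,y$ are real coordinates. Let
$$
M=\{(x,y):y>0\},\qquad g=\Big(\frac1y+\frac1{y^2}\Big)^2(dx^2+dy^2),\qquad p=(0,1).
$$
The metric dominates the hyperbolic metric $g_0=y^{-2}(dx^2+dy^2)$, so it is complete. With $s=y/(1+y)$, its curvature is $s^4-2s^2\in(-1,0)$. Energy, capacity and the Green's function are conformally invariant in dimension two. In particular
$$
H=-\frac1{4\pi}\log\Big(1-\frac{4y}{\ell^2}\Big),\qquad \ell=\sqrt{x^2+(1+y)^2},
$$
and $H\asymp y/\ell^2$ on $\{r\geq2\}$. The function $\rho=s^2/4$ satisfies \eqref{wpi} on $M$, because $\rho\,dV=dx\,dy/(4y^2)$.

\begin{proposition}
On this surface $W(R)\asymp\log R$ for large $R$, while each upper bound in \eqref{size1} and \eqref{size2} is at least $cR$.
\end{proposition}

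\begin{proof}
The region $\{y\geq1\}$ is convex for $g_0$, and $g\leq4g_0$ there. If $1\leq y\leq2$, the $g_0$-distance from $p$ to $(x,y)$ is at most $\log(3+x^2)$. So for large $R$ the ball $B_R$ contains the rectangle $\{|x|\leq e^{R/5},\ 1\leq y\leq2\}$. It follows that $\min_{A_R}H\leq Ce^{-2R/5}$ and $\cp(A_R)\geq\int_{A_R}\rho\geq ce^{R/5}$. This proves the second assertion.

Since $r\geq1/y-1$, we have $A_R\subset\{y\geq\delta\}$ with $\delta=1/(1+R)$. Let $L=\max_{A_R}\ell$ and
$$
v=\Lambda\,\tau_1\frac{\sqrt y}{\ell}\,\min\{1,(2y/\delta-1)_+\}\,\min\{1,(2-\ell/L)_+\}.
$$
Then $v\in\Lip_c(\Omega)$, and $v^2>H$ on $A_R$ for a suitable constant $\Lambda$ independent of $R$. As $y\leq\ell$, the Euclidean gradient of $v$ has squared length at most $C/(y\ell^2)$. By Lemma \ref{mazya},
$$
W(R)\leq12\,\E(v)\leq C\int_{\delta/2}^\infty\!\int_\RR\frac{dx\,dy}{y\,\ell^2}=C\pi\log\Big(1+\frac2\delta\Big)\leq C'\log R .
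$$

For the lower bound fix a small $y_0\leq\frac13$. On the rectangle $\{|x|\leq1,\ 2/R\leq y\leq y_0\}$ we have $2\leq r\leq2+R/2+\log R$, so it lies in $A_R$ for large $R$. There $\partial_yH\geq c$ and $H\leq Cy$. The first inequality in \eqref{size1} gives $W(R)\geq c'\log R$.
\end{proof}

On this surface, Theorem \ref{teo1} therefore applies whenever
$$
|f|\leq C\rho\,\big(\log(2+r)\big)^{-\alpha},\qquad\alpha>1 .
$$
Along the ray $\{x=0,\ y\geq1\}$ we have $\rho\asymp1$ and $r_\rho\asymp r$. There the conditions of \cite{cmp2} and \cite{msw2} for this weight require a bound on $f$ that is integrable in $r$, while logarithmic decay is enough.

\end{document}
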